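\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
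\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\title[The Atiyah conjecture and automorphisms of varieties]{The Atiyah conjecture for $p$-valued groups and for automorphisms of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak Atiyah conjecture for every finitely generated group of automorphisms of an algebraic variety in characteristic $0$. More precisely, such a group has a subgroup of finite index over which all von Neumann ranks are integers. For the full group of polynomial automorphisms of affine space over a finitely generated extension of $\Q(\sqrt{-1})$ we obtain the strong conjecture, with the predicted denominators. Both results follow from a general theorem: every group with a $p$-valuation in the sense of Lazard, of finite or infinite rank, satisfies the strong Atiyah conjecture over $\C$.
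\end{abstract}

\maketitle

\section{Introduction}

In \cite{Atiyah}, Atiyah asks whether $L^2$-Betti numbers are always rational. For a group $\Gamma$ and an $m\times n$ matrix $A$ over $\C[\Gamma]$, let $\rk_\Gamma(A)$ be the von Neumann dimension of the closure of the image of the map $\ell^2(\Gamma)^m\lra\ell^2(\Gamma)^n$, $x\mapsto xA$ (see \cite{Lueck-book}). This number can be irrational \cite{Austin}, and the question is now posed for groups whose finite subgroups have bounded order. For such a group, the \emph{strong Atiyah conjecture} predicts that
$$\rk_\Gamma(A)\in\frac{1}{\lcm(\Gamma)}\Z\qquad\text{for all }A,$$
where $\lcm(\Gamma)$ is the least common multiple of the orders of the finite subgroups of $\Gamma$. The \emph{weak Atiyah conjecture} predicts that the numbers $\rk_\Gamma(A)$ are rational and have a common denominator (see \cite[Conjectures 1.1 and 1.2]{FN}). We always take both conjectures with complex coefficients.

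Our subject is groups acting on algebraic varieties. By a variety we mean a reduced separated scheme of finite type over a field. Our first result settles the weak conjecture for these groups.

\begin{theorem}
\label{varieties}
Let $X$ be a variety over a field of characteristic $0$, and let $\Gamma$ be a finitely generated subgroup of $\Aut(X)$. Then $\Gamma$ has a torsion-free subgroup $\Gamma_0$ of finite index which satisfies the strong Atiyah conjecture. In particular, $[\Gamma:\Gamma_0]\cdot\rk_\Gamma(A)\in\Z$ for every matrix $A$ over $\C[\Gamma]$.
\end{theorem}

Thus every regular covering of a closed manifold with deck group $\Gamma$ has rational $L^2$-Betti numbers. By Linnell's criterion \cite{Linnell}, it also follows that the division closure of $\C[\Gamma_0]$ in the algebra of affiliated operators is a division ring.

Bass and Lubotzky \cite{BL} showed that the groups in Theorem~\ref{varieties} are residually finite and virtually torsion-free. When $\Gamma$ is linear in characteristic $0$, the theorem is due to Farkas and Linnell \cite{FL} for algebraic coefficients, and to Jaikin-Zapirain \cite{JZ} for complex coefficients. Their results apply to all torsion-free compact $p$-adic analytic groups and, by approximation, to inverse limits of such groups. Recently, Fisher and Ng \cite{FN} used this to prove the weak conjecture for mapping class groups and for outer automorphism groups of right-angled Artin groups. By other methods, the strong conjecture is known for locally indicable groups \cite{JL} and for torsion-free subgroups of hyperbolic groups \cite{BMM}. There are finitely generated subgroups of $\Aut(\bA^3)$ which do not belong, even virtually, to any of these classes (see Example~\ref{example}).

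Theorem~\ref{varieties} is obtained by letting a subgroup of finite index act on a $p$-adic residue class of $X$. In general the closure of this subgroup is infinite dimensional, but it still carries the following structure, introduced by Lazard \cite{Lazard}.

\begin{definition}
\label{p-valuation}
Let $p$ be a prime. A \emph{$p$-valuation} on a group $\Gamma$ is a function $\omega:\Gamma\lra\left(\frac{1}{p-1},\infty\right]$ such that for all $g,h\in\Gamma$ we have
\begin{enumerate}
\item $\omega(g)=\infty$ if and only if $g=1$;
\item $\omega(gh^{-1})\ge\min\{\omega(g),\omega(h)\}$;
\item $\omega(g^{-1}h^{-1}gh)\ge\omega(g)+\omega(h)$; and
\item $\omega(g^p)=\omega(g)+1$.
\end{enumerate}
We say that $\Gamma$ is \emph{$p$-valued} if it admits a $p$-valuation.
\end{definition}

Such groups are torsion-free. Our main technical result needs no finiteness hypothesis on them.

\begin{theorem}
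\label{main}
Let $\Gamma$ be a $p$-valued group. Then $\rk_\Gamma(A)\in\Z$ for every matrix $A$ over $\C[\Gamma]$.
\end{theorem}

The case of finite rank, in which the completion of $\Gamma$ is $p$-adic analytic, is the one covered by \cite{FL, JZ}. Theorem~\ref{main} has two further applications. In the first one there is no passage to a subgroup of finite index, because varying the prime $p$ gives the exact denominator.

\begin{theorem}
\label{affine}
Let $K$ be a finitely generated extension of $\Q(\sqrt{-1})$, and let $d\ge1$. Then the group $\Aut(\bA^d_K)$ of polynomial automorphisms over $K$ satisfies the strong Atiyah conjecture. So does each of its subgroups that contains $\GL_d(K)$.
\end{theorem}

\begin{theorem}
\label{linear}
Let $G$ be a finitely generated group which is linear over a field of characteristic $0$. Then $\Aut(G)$ has a torsion-free subgroup of finite index which satisfies the strong Atiyah conjecture.
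\end{theorem}

The argument of \cite{FL} depends on the fact that the Iwasawa algebra is a noetherian domain, so that denominators can be cleared. In infinite rank this algebra is still a domain, by Lazard's work, but it is not noetherian. We use instead a family of valuations $v_t$ on it, modeled on the norms of Schneider and Teitelbaum \cite{ST}. By a theorem of Cohn \cite{Cohn}, each $v_t$ extends to a division ring. We show that the valuation of the Dieudonn\'e determinant of a square matrix is a concave function of $t$. This is an analogue of the theorem of Sato and Kashiwara \cite{SK} that the determinant of a matrix of pseudodifferential operators has no poles. Concavity shows that the rank over these division rings does not depend on $t$. It also controls determinants along a chain of subgroups of finite index, well enough to identify this rank with $\rk_\Gamma$.

The paper is organized as follows. Section~\ref{determinants} contains the results on determinants (see Propositions~\ref{concave} and~\ref{restriction}), and in Section~\ref{p-valued section} we use them to prove Theorem~\ref{main}. Theorems~\ref{varieties} and~\ref{linear} are proved in Section~\ref{varieties section}, and Theorem~\ref{affine} in Section~\ref{affine section}. We end in Section~\ref{questions} with some questions that our method leaves open.

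\section{Nonarchimedean determinants}
\label{determinants}

A \emph{valuation} on a ring $R$ is a map $v:R\lra\R\cup\{\infty\}$ such that $v(a)=\infty$ exactly when $a=0$, $v(ab)=v(a)+v(b)$, and $v(a+b)\ge\min\{v(a),v(b)\}$. We write $\gr R$ for the associated graded ring, and $\sigma(a)\in\gr R$ for the \emph{symbol} (the leading term) of a nonzero element $a$. The valuation of a vector or a matrix is the least valuation of its entries. Matrices act on row vectors from the right.

\subsection{Division rings}

Let $(D,v)$ be a valued division ring. Composing the Dieudonn\'e determinant with $v$ gives a map $\delta:M_n(D)\lra\R\cup\{\infty\}$. It is finite exactly on invertible matrices and satisfies $\delta(AB)=\delta(A)+\delta(B)$. It vanishes on permutation matrices, and on a triangular matrix it is the sum of the valuations of the diagonal entries. By an \emph{elementary matrix} we mean one that differs from the identity in a single off-diagonal entry.

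\begin{lemma}
\label{perturb}
Let $A,B\in M_n(D)$ with $v(A)\ge0$.
\begin{enumerate}
\item[(i)] We have $\delta(A)\ge0$. If $v(A-I)>0$, then $\delta(A)=0$.
\item[(ii)] For each nonzero $y\in D^n$ we have $\delta(A)\ge v(yA)-v(y)$.
\item[(iii)] If $v(A-B)\ge M>0$, then $\delta(A)\ge M\cdot(n-\rank B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Gaussian elimination, pivoting in each column on an available entry of least valuation. By factoring out of each row an entry of least valuation, we deduce that $\delta$ of any square matrix is at least the sum of the valuations of its rows.

For (ii), we scale $y$ so that $v(y)=0$ and $y_i=1$ for some $i$. Replacing the $i$-th row of $A$ by $yA$ does not change $\delta(A)$, and the other rows have nonnegative valuation.

For (iii), let $k=n-\rank B$. We pick a nonzero vector $y_1$ with $y_1B=0$ and scale it so that one of its entries of least valuation is $1$. We then pass to the subspace of the kernel on which this coordinate vanishes, and repeat. This produces $y_1,\dots,y_k$ in the kernel of $B$. Together with $n-k$ standard basis vectors, they are the rows of a matrix $P$ with $v(P)\ge0$ which is unitriangular after a permutation of its columns. Then $\delta(A)=\delta(PA)$, and the $k$ rows $y_iA=y_i(A-B)$ of $PA$ have valuation at least $M$.
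\end{proof}

\subsection{Iwasawa algebras}

For the rest of this section, $p$ is a prime and $c:=1/(p-1)$. We let $\fo$ be the ring of integers of a finite extension of $\Q_p$, with $v(p)=1$, and we let $e$ be a positive integer divisible by $p-1$ and by the ramification index of $\fo$. We let $H$ be a pro-$p$ group with a $p$-valuation $\omega$ taking values in $\frac1e\Z\cup\{\infty\}$, such that the normal subgroups $\{\omega\ge\nu\}$ are open and form a base of neighborhoods of $1$. Finally, we fix a positive $T\in\frac1e\Z$ and assume that
$$\omega(h)\ge c+T\qquad\text{for all }h\in H.$$

We recall the following facts from \cite[III.2.1--III.2.2]{Lazard}. The graded group $\gr H$ is an $\F_p$-vector space, whose homogeneous pieces are finite in our situation. The $p$-th power map induces an injective linear operator $\pi$ of degree $1$ on it, and so $\gr H$ is a free graded $\F_p[\pi]$-module. Let $h_1,h_2,\dots$ be any finite or infinite sequence in $H$ whose classes form a basis of this module; we call it an \emph{ordered basis}. Put $\omega_i:=\omega(h_i)$, and note that only finitely many $\omega_i$ lie below any given bound. Then $(a_i)\mapsto h_1^{a_1}h_2^{a_2}\cdots$ is a homeomorphism from $\prod_i\Z_p$ onto $H$, and
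\begin{equation}
\label{basis}
\omega(h_1^{a_1}h_2^{a_2}\cdots)=\min_i\,(\omega_i+v(a_i)).
\end{equation}

Let $\Lambda:=\fo[[H]]$ be the completed group algebra, with its compact topology. Put $b_i:=h_i-1$, and $b^\alpha:=b_1^{\alpha_1}b_2^{\alpha_2}\cdots$ for each finitely supported multi-index $\alpha$. The above homeomorphism identifies $\Lambda$ with $\fo[[\prod_i\Z_p]]$ as a topological $\fo$-module. So the elements of $\Lambda$ are the series $\sum_\alpha\gamma_\alpha b^\alpha$ with arbitrary, uniquely determined coefficients $\gamma_\alpha\in\fo$, and the topology is that of coefficientwise convergence. For $t\in(0,T]$ we define
$$v_t\Big(\sum_\alpha\gamma_\alpha b^\alpha\Big):=\min_\alpha\Big(v(\gamma_\alpha)+\sum_i\alpha_i(\omega_i-t)\Big).$$
Since $\omega_i-T\ge c>0$, there are only finitely many $\alpha$ for which $\sum_i\alpha_i(\omega_i-T)$ lies below a given bound. Hence, for $a\ne0$, the function $t\mapsto v_t(a)$ is the minimum of finitely many affine functions. It is nonnegative, continuous and concave.

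In finite rank, statements of the following kind are found in \cite[III.2.3]{Lazard} and \cite[\S4]{ST}. We give a proof because we need infinite rank, as well as the boundary case $\omega_i-t=c$.

\begin{proposition}
\label{graded}
For $t\in(0,T]$, the function $v_t$ is a valuation on $\Lambda$ which does not depend on the ordered basis. The ring $\gr\Lambda$ is the commutative polynomial ring over $\gr\fo$ in the variables $X_i:=\sigma(b_i)$. Moreover,
\begin{equation}
\label{commutator}
v_t(aa'-a'a)\ge v_t(a)+v_t(a')+t\qquad\text{for all }a,a'\in\Lambda.
\end{equation}
\end{proposition}

\begin{proof}
Put $w_i:=\omega_i-t\ge c$. An element $h=h_1^{a_1}h_2^{a_2}\cdots$ has the expansion $\sum_\alpha\prod_i\binom{a_i}{\alpha_i}b^\alpha$. For $k\ge1$ we have $\binom{a}{k}=\frac{a}{k}\binom{a-1}{k-1}$ and $v(k)\le(k-1)c$, so that $v\big(\binom{a_i}{k}\big)+kw_i\ge v(a_i)+w_i$. By \eqref{basis} we obtain
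\begin{equation}
\label{group element}
v_t(h-1)\ge\omega(h)-t.
\end{equation}

A \emph{word} is a product $\gamma b_{i_1}\cdots b_{i_r}$, with $\gamma\in\fo$ and with the indices in any order. Its \emph{weight} is $v(\gamma)+w_{i_1}+\cdots+w_{i_r}$. Let $I_\lambda$ be the closed $\fo$-span of the words of weight at least $\lambda$, and let $J_\lambda$ be the closed submodule $\{v_t\ge\lambda\}$. Then $J_\lambda\subseteq I_\lambda$, $I_0=\Lambda$ and $I_\lambda I_\mu\subseteq I_{\lambda+\mu}$. By \eqref{group element},
$$b_jb_i-b_ib_j=h_ih_j(h_j^{-1}h_i^{-1}h_jh_i-1)\in I_{w_i+w_j+t}.$$
So a word of weight $\lambda$ is congruent modulo $I_{\lambda+t}$ to the word obtained by putting its letters in order. Since $J_\lambda+I_{\lambda+t}$ is compact, it contains $I_\lambda$. By iteration, $I_\lambda\subseteq J_\lambda+I_\mu$ for all $\mu$.

Now consider a finite quotient $(\fo/p^k\fo)[H/H_0]$ of $\Lambda$, where $H_0$ is an open normal subgroup. The images of the $b_i$ lie in a nilpotent ideal, and all but finitely many of them vanish. Hence $I_\mu$ maps to zero for large $\mu$. As $J_\lambda$ is closed, we conclude that $I_\lambda=J_\lambda$.

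It follows that $v_t(aa')\ge v_t(a)+v_t(a')$ and that $v_t(b^\alpha b^\beta-b^{\alpha+\beta})\ge v_t(b^{\alpha+\beta})+t$. This gives \eqref{commutator} and the description of $\gr\Lambda$. Since $\gr\Lambda$ is a domain, $v_t$ is a valuation. Finally, \eqref{group element} shows that $J_\lambda$ is the closed span of all products $\gamma(g_1-1)\cdots(g_r-1)$ with $g_k\in H$ and $v(\gamma)+\sum_k(\omega(g_k)-t)\ge\lambda$. This description does not involve the basis.
\end{proof}

\subsection{Fractions}

We use the following theorem of Cohn (see \cite{Cohn} and \cite[\S2.6]{Cohn-book}): if a ring has an integer-valued valuation whose graded ring is an Ore domain, then it embeds in a division ring to which the valuation extends. After rescaling $v_t$, this gives a valued division ring $D_t$ containing $(\Lambda,v_t)$ for each rational $t\in(0,T]$.

If $t$ is irrational, we choose rational numbers $t_n\in(0,T]$ tending to $t$, and a nonprincipal ultrafilter. On the ring of sequences $(d_n)\in\prod_nD_{t_n}$ with $v_{t_n}(d_n)$ bounded below, we take the limit of $v_{t_n}(d_n)$ along the ultrafilter. The quotient by the ideal on which this limit is $\infty$ is a valued division ring $D_t$. It contains $(\Lambda,v_t)$ because $v_t(a)$ is continuous in $t$. In both cases we may assume that $D_t$ is complete.

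The next lemma replaces the Ore condition. It is the usual commutation argument of microlocalization; compare Schneider's appendix to \cite{Zabradi}.

\begin{lemma}
\label{fractions}
Let $J\subset(0,T]$ be compact, and let $S\subseteq\Lambda\setminus\{0\}$ be a multiplicatively closed set containing $1$. Let $\cR_{S,J}$ be the subring of $\prod_{t\in J}D_t$ generated by $\Lambda$ and the inverses of the elements of $S$. Given $x_1,\dots,x_n\in\cR_{S,J}$ and $M\in\R$, there exist $s\in S$ and $a_1,\dots,a_n\in\Lambda$ such that $v_t(x_i-s^{-1}a_i)\ge M$ for all $i$ and all $t\in J$.
\end{lemma}

\begin{proof}
The valuation of each element of $\cR_{S,J}$ is bounded below on $J$, so uniform approximation on $J$ is compatible with sums and products. For $a\in\Lambda$ and $s\in S$, put $a^{(0)}:=a$ and $a^{(k+1)}:=sa^{(k)}-a^{(k)}s$. By induction on $k$,
$$as^{-1}=s^{-k}\sum_{j=0}^{k-1}s^{k-1-j}a^{(j)}+s^{-k}a^{(k)}s^{-1}.$$
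By \eqref{commutator}, the last term has valuation at least $v_t(a)-v_t(s)+kt$, which tends to infinity uniformly on $J$. So $as^{-1}$ is a uniform limit of left fractions with denominators $s^k$. Consequently, a product of two left fractions with denominators in $S$ is a uniform limit of such fractions.

Next, given $s_1^{-1}a_1$ and $s_2^{-1}a_2$, we write the second one as $s_1^{-1}(s_1s_2^{-1})a_2$ and approximate the middle factor as above. This gives a fraction with denominator $s_2^ks_1$, while $s_1^{-1}a_1=(s_2^ks_1)^{-1}s_2^ka_1$. By induction, finitely many fractions can be approximated by fractions with a common denominator, and these can be added. Hence the elements of $\cR_{S,J}$ which are uniform limits of fractions form a subring. This subring contains the generators of $\cR_{S,J}$, and the lemma follows.
\end{proof}

We record two consequences. First, taking $J=\{t\}$, we see that the closure of $S^{-1}\Lambda:=\{s^{-1}a: s\in S,\ a\in\Lambda\}$ in $D_t$ is a subring. For $S=\Lambda\setminus\{0\}$ it is a division ring, and we replace $D_t$ by it. So from now on $D_t$ is a \emph{hull} of $(\Lambda,v_t)$, by which we mean a complete valued division ring containing $(\Lambda,v_t)$ in which the left fractions are dense. Each nonzero element of $D_t$ has the same symbol as a fraction. Therefore $\gr D_t$ is the localization of $\gr\Lambda$ at its nonzero homogeneous elements.

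Second, for $x\in\cR_{S,J}$ and $M\in\R$, the function $\min\{v_t(x),M\}$ on $J$ has the form $\min\{v_t(a)-v_t(s),M\}$. Hence
\begin{equation}
\label{continuity}
t\mapsto v_t(x)\in\R\cup\{\infty\}\quad\text{is continuous on }J.
\end{equation}

\subsection{Concavity}

We write $\delta_t$ for the function $\delta$ attached to $D_t$.

\begin{proposition}
\label{concave}
Let $A\in M_n(\Lambda)$. Then either $\delta_t(A)=\infty$ for all $t\in(0,T]$, or the function $t\mapsto\delta_t(A)$ is finite, nonnegative, continuous and concave on $(0,T]$.
\end{proposition}

\begin{proof}
Nonnegativity follows from Lemma~\ref{perturb}(i). We fix $u\in(0,T]$ and study $\delta_t(A)$ for $t\in(0,T]$ near $u$.

\emph{Step 1. If $\delta_u(A)=\infty$, then $\delta_t(A)\to\infty$ as $t\to u$.} Let $M>0$, and let $x\in D_u^n$ be a nonzero vector with $xA=0$. By Lemma~\ref{fractions} we can approximate $x$ by a vector $s^{-1}y$ with $y\in\Lambda^n$. If the approximation is close enough, then $y\neq 0$ and $v_u(yA)>v_u(y)+M$. This inequality persists for $t$ near $u$, and then $\delta_t(A)>M$ by Lemma~\ref{perturb}(ii).

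\emph{Step 2. A division algorithm.} In this step all symbols are taken with respect to $v_u$. For nonzero $a\in\Lambda$, we define the \emph{width} $\wid(a)$ as the difference between the largest and the smallest total degree, in the variables $X_i$, of a monomial of $\sigma(a)$. The width is additive on products and depends only on the symbol, so it extends to a homomorphism $D_u^*\lra\Z$. Let $S$ be the set of nonzero elements of $\Lambda$ of width $0$, and let $E$ be the closure of $S^{-1}\Lambda$ in $D_u$. Then $E$ is a complete subring of $D_u$. The symbols of its nonzero elements lie in $\sigma(S)^{-1}\gr\Lambda$, so these elements have nonnegative width.

We claim that for $x,y\in E$ with $y\ne0$ there exists $z\in E$ such that
\begin{equation}
\label{euclid}
x-zy=0\qquad\text{or}\qquad\wid(x-zy)<\wid(y).
\end{equation}
If $u$ is irrational, then two terms $\gamma_\alpha b^\alpha$ with the same valuation have the same total degree. Hence $S=\Lambda\setminus\{0\}$ and $E=D_u$, and the claim is clear.

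Now let $u$ be rational, so that $v_u$ is discrete on $D_u$. Suppose that $x\neq0$ and $\wid(x)\ge\wid(y)$. The ring $\sigma(S)^{-1}\gr\Lambda$ has a second grading, by total degree in the $X_i$. Let $\xi$ and $\eta$ be the components of largest total degree of $\sigma(x)$ and $\sigma(y)$. Each of them is a quotient of symbols of elements of $S$. So $\xi/\eta=\sigma(z_1)$ for some $z_1\in S^{-1}\Lambda$ with $v_u(z_1)=v_u(x)-v_u(y)$. The symbol of $z_1y$ has top component $\xi$, and its smallest total degree is at least that of $\sigma(x)$. Therefore $x-z_1y$ either has larger valuation than $x$, or has the same valuation and smaller width.

We repeat this step as long as the remainder is nonzero and has width at least $\wid(y)$. If the process stops, then \eqref{euclid} holds. If it does not, then the valuation of the remainder increases infinitely often, since widths are nonnegative integers. By discreteness it tends to infinity. Then $z:=z_1+z_2+\cdots$ converges in $E$ and $x=zy$. This proves the claim.

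\emph{Step 3. If $\delta_u(A)<\infty$, then $\delta_t(A)$ is finite, continuous and concave near $u$.} Using \eqref{euclid}, we apply the Euclidean algorithm to the successive columns of $A$. We obtain a product $W$ of permutation matrices and of elementary matrices over $E$ such that $U:=WA$ is upper triangular. Its entries lie in $E$, and its diagonal entries are nonzero.

We replace the off-diagonal entry of each elementary factor of $W$, and each nonzero entry of $U$, by a nearby element of $S^{-1}\Lambda$. Call the resulting matrices $W_1$ and $U_1$, and let $s_i^{-1}a_i$ be the diagonal entries of $U_1$. If the approximations are close enough, then the $a_i$ are nonzero and the inequality
\begin{equation}
\label{near identity}
v_t(U_1^{-1}W_1A-I)>0
\end{equation}
holds for $t=u$. The chosen fractions make sense in every $D_t$. If $J$ is a compact neighborhood of $u$ in $(0,T]$, then the entries of $W_1$ and of $U_1^{-1}$ lie in $\cR_{\Lambda\setminus\{0\},J}$, because $U_1$ is triangular. By \eqref{continuity}, the inequality \eqref{near identity} holds for all $t$ near $u$. Since $\delta_t(W_1)=0$, Lemma~\ref{perturb}(i) gives
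$$\delta_t(A)=\delta_t(U_1)=\sum_{i=1}^n\big(v_t(a_i)-v_t(s_i)\big)$$
for these $t$. Each $v_t(a_i)$ is continuous and concave. Each $v_t(s_i)$ is affine near $u$, because the terms of $s_i$ that realize the minimum at $t=u$ all have the same total degree. This completes Step 3.

By Step 3, the set $\Omega$ on which $\delta_t(A)$ is finite is open in $(0,T]$, and $\delta_t(A)$ is continuous and concave on each component of $\Omega$. A concave function on a bounded interval is bounded above. So by Step 1 each component of $\Omega$ is also closed in $(0,T]$. Hence $\Omega$ is either empty or all of $(0,T]$.
\end{proof}

Proposition~\ref{concave} holds for every choice of hulls. Changing the hull at a single value of $t$ and using continuity, we see that $\delta_t(A)$ does not depend on this choice. Moreover, the rank of a matrix over a division ring is the largest size of an invertible square submatrix. Therefore \emph{the rank over $D_t$ of a rectangular matrix $A$ over $\Lambda$ does not depend on $t$}. We denote it by $\rank_\Lambda A$.

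\subsection{Passing to a subgroup}

Let $H':=\{h\in H:\omega(h)\ge c+T+1/e\}$, let $q:=[H:H']$, and let $\Lambda':=\fo[[H']]$. The preceding results apply to $H'$ on the larger interval $(0,T+1/e]$. The ring $\Lambda$ is a free left $\Lambda'$-module of rank $q$. For an $m\times n$ matrix $A$ over $\Lambda$, we let $\Res A$ be the $mq\times nq$ matrix over $\Lambda'$ of the map $\Lambda^m\lra\Lambda^n$, $x\mapsto xA$, with respect to a $\Lambda'$-basis of $\Lambda$. Its rank does not depend on this basis. If $m=n$, then a change of basis conjugates $\Res A$, and so it does not affect $\delta_t(\Res A)$ either.

\begin{proposition}
\label{restriction}
We have $\rank_{\Lambda'}(\Res A)=q\cdot\rank_\Lambda A$. If $A$ is square, then $\delta_T(\Res A)=q\cdot\delta_T(A)$.
\end{proposition}

\begin{proof}
We work at $t=T$ throughout. Let $\Sigma$ be the finite set of indices $i$ with $\omega_i=c+T$. Replacing $h_i$ by $h_i^p$ for each $i\in\Sigma$ gives an ordered basis of $H'$. For $i\in\Sigma$ we have $v_T(b_i)=c$ and $pc=c+1$. Hence $h_i^p-1=(1+b_i)^p-1$ has valuation $c+1=\omega(h_i^p)-T$ in $\Lambda$, and its symbol is
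$$Y_i:=X_i^p+\sigma(p)X_i.$$
For $i\notin\Sigma$ we put $Y_i:=X_i$. The $Y_i$ are algebraically independent over $\gr\fo$. It follows that the valuation $v_T$ of $\Lambda$ restricts to the valuation $v_T$ of $\Lambda'$, and that $\gr\Lambda'=(\gr\fo)[Y_1,Y_2,\dots]$.

Let $\beta$ run over the multi-indices supported on $\Sigma$ with all $\beta_i<p$. The monomials $X^\beta$ form a basis of $\gr\Lambda$ over $\gr\Lambda'$. Also, the ordered products $\prod_ih_i^{\beta_i}$ represent the cosets of $H'$, and they are related to the $b^\beta$ by a unitriangular integer matrix. So the $b^\beta$ form a basis of $\Lambda$ over $\Lambda'$.

Let $D:=D_T$, and let $D'$ be the closure in $D$ of the left fractions of elements of $\Lambda'$. Then $D'$ is a hull of $(\Lambda',v_T)$. The graded domain $\bigoplus_\beta(\gr D')X^\beta$ contains $\gr\Lambda$ and is finite over $\gr D'$. All nonzero homogeneous elements of $\gr D'$ are invertible, so the same is true in this domain, which is therefore equal to $\gr D$. Since $v_T$ is discrete and $D'$ is complete, successive approximation gives
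\begin{equation}
\label{orthogonal}
D=\bigoplus_\beta D'b^\beta,\qquad v_T\Big(\sum_\beta d_\beta b^\beta\Big)=\min_\beta\big(v_T(d_\beta)+v_T(b^\beta)\big).
\end{equation}
Thus $\Res$ extends to a multiplicative map from matrices over $D$ to matrices over $D'$. The formula for the rank follows by counting dimensions over $D'$.

Now consider the homomorphism $\varphi:D^*\lra\R$ given by $\varphi(d):=\delta_T(\Res d)$. If $v_T(d)=0$, then \eqref{orthogonal} shows that the entries of $\Res d$ have valuation at least $-\max_\beta v_T(b^\beta)$. So $\varphi$ is bounded below on the group $\{v_T=0\}$, and hence vanishes on it. We have $\varphi(p)=q$, and $d^ep^{-ev_T(d)}$ has valuation $0$ for each $d\in D^*$. Therefore $\varphi=q\cdot v_T$. This proves the formula for $\delta_T$ on diagonal matrices over $D$. On elementary matrices both sides vanish, and these two kinds of matrices generate $\GL_n(D)$. On singular matrices both sides are infinite.
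\end{proof}

\section{Atiyah's conjecture for $p$-valued groups}
\label{p-valued section}

We use the following properties of the von Neumann rank.
\begin{enumerate}
\item[(a)] If $\Gamma_0\subseteq\Gamma$ and $A$ has entries in $\C[\Gamma_0]$, then $\rk_\Gamma(A)=\rk_{\Gamma_0}(A)$. If $\Gamma_0$ has finite index and $A$ is any matrix over $\C[\Gamma]$, then $[\Gamma:\Gamma_0]\cdot\rk_\Gamma(A)$ is the von Neumann rank of a matrix over $\C[\Gamma_0]$ (see \cite[Chapter 1]{Lueck-book}).
\item[(b)] Let $\Gamma$ be finitely generated, and let $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. If $r_j$ is the rank of the linear map $\C[\Gamma/\Gamma_j]^m\lra\C[\Gamma/\Gamma_j]^n$ induced by $A$, then $r_j/[\Gamma:\Gamma_j]$ tends to $\rk_\Gamma(A)$. This is due to L\"uck \cite{Lueck} for rational coefficients and to Jaikin-Zapirain \cite{JZ} in general.
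\item[(c)] If a sofic group, for example a residually finite one, satisfies the strong Atiyah conjecture for matrices with algebraic coefficients, then it satisfies it for matrices with complex coefficients \cite{JZ}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}.]
By (a) we may assume that $\Gamma$ is finitely generated. Each quotient $\Gamma/\{\omega\ge\nu\}$ is then a finitely generated nilpotent group of $p$-power exponent, and so it is a finite $p$-group. In particular $\Gamma$ is residually finite. By (c), after clearing denominators, we may assume that $A$ is an $m\times n$ matrix over $\cO_K[\Gamma]$, where $\cO_K$ is the ring of integers of a number field $K$. Let $\fo$ be the completion of $\cO_K$ at a prime above $p$.

The function $\omega$ attains its minimum at one of the generators of $\Gamma$, and this minimum exceeds $c=1/(p-1)$. So we can choose $e$, divisible by $p-1$ and by the ramification index of $\fo$, such that $\omega\ge c+2/e$. We replace $\omega$ by $\lfloor e\omega\rfloor/e$, which is again a $p$-valuation with the same lower bound. It extends by continuity to a $p$-valuation on the completion $G:=\varprojlim_\nu\Gamma/\{\omega\ge\nu\}$. For $j\ge1$ we put
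$$t_j:=j/e,\qquad H_j:=\{g\in G:\omega(g)\ge c+t_{j+1}\},$$
$$q_j:=[G:H_j],\qquad\Lambda_j:=\fo[[H_j]].$$
Then $H_1=G$. The results of Section~\ref{determinants} apply to $H=H_j$ with $T=t_{j+1}$, and in that case $H'=H_{j+1}$.

Let $A_1:=A$ and $A_{j+1}:=\Res A_j$, where we use coset representatives as bases. Thus $A_j$ is an $mq_j\times nq_j$ matrix over $\Lambda_j$. We let $r:=\rank_{\Lambda_1}A$, and we will prove that $\rk_\Gamma(A)=r$. By Proposition~\ref{restriction},
\begin{equation}
\label{rank Aj}
\rank_{\Lambda_j}A_j=q_jr.
\end{equation}

Let $B_j$ be the image of $A_j$ under the augmentation $\Lambda_j\lra\fo$. This is the matrix, in the standard bases, of the map $\fo[G/H_j]^m\lra\fo[G/H_j]^n$ induced by $A$. In particular its entries lie in $\cO_K$. Let $r_j$ be its rank. By (b), applied to the subgroups $\Gamma\cap H_j$,
\begin{equation}
\label{limit}
\lim_{j\to\infty}r_j/q_j=\rk_\Gamma(A).
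\end{equation}
The augmentation sends a series $\sum\gamma_\alpha b^\alpha\in\Lambda_j$ to its constant term, and each of the elements $b_i$ attached to $H_j$ satisfies $v_{t_1}(b_i)\ge c+t_{j+1}-t_1>t_j$. Hence
\begin{equation}
\label{close}
v_{t_1}(A_j-B_j)\ge t_j.
\end{equation}
We will apply Lemma~\ref{perturb}(iii) to \eqref{close} in both directions, working in a hull of $(\Lambda_j,v_{t_1})$. Note that $K$ is a subfield of this hull, and that $\delta=v\circ\det$ on matrices over $K$.

We first show that $\rk_\Gamma(A)\le r$. As in \cite{Lueck}, we use the integrality of the minors of $B_j$. There is a constant $C_0\ge1$, independent of $j$, such that under each complex embedding of $K$ every row of $B_j$ has $\ell^1$-norm at most $C_0$. If $r_j>0$, let $\Delta\in\cO_K$ be a nonzero $r_j\times r_j$ minor of $B_j$. Then
$$p^{v(\Delta)}\le|N_{K/\Q}(\Delta)|\le C_0^{r_j[K:\Q]},$$
and so $v(\Delta)\le Cr_j\le Cmq_j$ for a constant $C\ge0$ independent of $j$. By \eqref{rank Aj}, the corresponding submatrix of $A_j$ has rank at most $q_jr$. Lemma~\ref{perturb}(iii) now gives
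$$Cmq_j\ge t_j(r_j-q_jr),$$
and this also holds if $r_j=0$. Dividing by $t_jq_j$ and using \eqref{limit}, we obtain $\rk_\Gamma(A)\le r$.

We now show that $\rk_\Gamma(A)\ge r$. We may assume that $r>0$. Passing to a submatrix does not increase the von Neumann rank, so we may also assume that $m=n=r$. By \eqref{rank Aj} and Proposition~\ref{concave}, the function
$$F_j(t):=\delta_t(A_j)/q_j$$
is finite, nonnegative and concave on $(0,t_{j+1}]$. Put $a_j:=F_j(t_j)$. Proposition~\ref{restriction} gives $F_j(t_{j+1})=F_{j+1}(t_{j+1})=a_{j+1}$. Since $t_j=\frac1jt_1+\frac{j-1}{j}t_{j+1}$, concavity yields $a_j\ge\frac1jF_j(t_1)+\frac{j-1}{j}a_{j+1}$. For $j\ge2$ we rewrite this as
\begin{equation}
\label{telescope}
\frac{F_j(t_1)}{j(j-1)}\le\frac{a_j}{j-1}-\frac{a_{j+1}}{j}.
\end{equation}
On the other hand, \eqref{close} and Lemma~\ref{perturb}(iii) give
$$F_j(t_1)\ge\frac{j}{e}\left(r-\frac{r_j}{q_j}\right).$$
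We insert this into \eqref{telescope} and sum over $j$. Since all $a_j$ are nonnegative, we find
$$\sum_{j\ge2}\frac{1}{j-1}\left(r-\frac{r_j}{q_j}\right)\le ea_2<\infty.$$
The numbers $r-r_j/q_j$ are nonnegative, and they converge to $r-\rk_\Gamma(A)$ by \eqref{limit}. Because the harmonic series diverges, their limit is $0$. Hence $\rk_\Gamma(A)=r$, which is an integer.
\end{proof}

\section{Automorphisms of varieties}
\label{varieties section}

In this section $p$ is odd. Our $p$-valuations come from the following standard computation.

\begin{lemma}
\label{filtered}
Let $V=V_0\supseteq V_1\supseteq\cdots$ be a filtration of an abelian group with $\bigcap_kV_k=0$, and put $\ord(x):=\sup\{k:x\in V_k\}$. Assume that $\ord(px)=\ord(x)+1$ for all $x\in V$. If $\Gamma\subseteq\Aut(V)$ is a subgroup such that $(g-1)V_k\subseteq V_{k+1}$ for all $g\in\Gamma$ and all $k$, then $\Gamma$ is $p$-valued.
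\end{lemma}

\begin{proof}
For an endomorphism $f$ preserving the filtration, let $\nu(f)$ be the supremum of the $n$ such that $fV_k\subseteq V_{k+n}$ for all $k$. Then $\nu(f+f')\ge\min\{\nu(f),\nu(f')\}$, $\nu(ff')\ge\nu(f)+\nu(f')$ and $\nu(pf)=\nu(f)+1$. We put $\omega(g):=\nu(g-1)\ge1>1/(p-1)$. Condition (1) of Definition~\ref{p-valuation} is clear. Conditions (2) and (3) follow from the identities
$$gh^{-1}-1=\big((g-1)-(h-1)\big)h^{-1},$$
$$g^{-1}h^{-1}gh-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big).$$
For (4), let $g\ne1$ and $f:=g-1$. In the sum $g^p-1=pf+\sum_{k=2}^p\binom pkf^k$, the first term has $\nu=\omega(g)+1$. Since $p\ge3$, all the other terms have larger $\nu$.
\end{proof}

Taking $V_k=p^kB$ gives the following extension of the theorem on congruence subgroups from \cite{FL}.

\begin{cor}
Let $B$ be any ring without $p$-torsion such that $\bigcap_kp^kB=0$. Then the kernel of $B^*\lra(B/pB)^*$ satisfies the strong Atiyah conjecture.
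\end{cor}

In the next result we fix a smooth point modulo $p$ and pass to the subgroup acting trivially to first order there. This device was used by Bass and Lubotzky \cite{BL} and, in $p$-adic analytic form, by Bell, Ghioca and Tucker \cite[\S3]{BGT} to control torsion in $\Aut(X)$; see also Cantat and Xie \cite{CX}.

\begin{proposition}
\label{residue class}
Let $\cX$ be a reduced separated scheme of finite type over $\Z$. Let $x_1,\dots,x_s$ be closed points of residue characteristic $p$ at which $\cX$ is smooth over $\Z$, and assume that each irreducible component of $\cX$ contains one of them. Let $\Gamma_0$ be the group of automorphisms of $\cX$ which fix each $x_i$ and act trivially on each $\cO_{x_i}/\fm_{x_i}^2$. Then $\Gamma_0$ is $p$-valued and has finite index in $\Aut(\cX)$.
\end{proposition}

\begin{proof}
The scheme $\cX$ has finitely many closed points with residue field of any given size, and the rings $\cO_{x_i}/\fm_{x_i}^2$ are finite. So the index is finite.

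By smoothness, $\cO_{x_i}$ is a regular local ring and $p\in\fm_{x_i}\setminus\fm_{x_i}^2$. Hence the $\fm_{x_i}$-adic order is a valuation taking the value $1$ at $p$. Each $g\in\Gamma_0$ acts trivially on the associated graded ring of $\cO_{x_i}$, since this ring is generated in degrees $0$ and $1$. So Lemma~\ref{filtered} applies to the image of $\Gamma_0$ in $\Aut(V)$, where $V:=\bigoplus_i\cO_{x_i}$ and $V_k:=\bigoplus_i\fm_{x_i}^k$.

It remains to see that this action is faithful. If $g$ acts trivially on $V$, then the equalizer of $g$ and the identity contains every generic point of $\cX$. It is a closed subscheme because $\cX$ is separated, and so it equals $\cX$ because $\cX$ is reduced.
\end{proof}

\begin{cor}
\label{schemes}
Let $\cX$ be a reduced separated scheme which is flat and of finite type over $\Z$. Then $\Aut(\cX)$ has a $p$-valued subgroup of finite index for all sufficiently large primes $p$.
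\end{cor}

\begin{proof}
The generic points of $\cX$ have characteristic $0$, so they lie in the open set $U$ where $\cX$ is smooth over $\Z$. The intersection of $U$ with any irreducible component has constructible dense image in $\Spec\Z$. It therefore contains a closed point above each sufficiently large prime, and Proposition~\ref{residue class} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{varieties}.]
Let $k$ be the ground field. We can find a finitely generated subring $R\subset k$ and a separated $R$-scheme $\cX$ of finite type with $\cX\times_Rk\cong X$, such that each member of a finite generating set of $\Gamma$ is induced by an $R$-automorphism of $\cX$. After inverting a nonzero element of $R$, we may assume that $\cX$ is flat over $R$. Then the ring of functions on any affine open subset of $\cX$ embeds into its base change to $k$. Hence $\cX$ is reduced and flat over $\Z$, and the map $\Aut_R(\cX)\lra\Aut(X)$ is injective. Its image contains $\Gamma$, so $\Gamma$ embeds in $\Aut(\cX)$.

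By Corollary~\ref{schemes}, $\Gamma$ has a $p$-valued subgroup $\Gamma_0$ of finite index. The result now follows from Theorem~\ref{main} and property (a) of Section~\ref{p-valued section}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}.]
Let $\rho:G\lra\GL_n(k)$ be a faithful representation over a field of characteristic $0$. Since $G$ is finitely generated, $\Hom(G,\GL_n)$ is an affine scheme of finite type over $\Z$, and $\Aut(G)$ acts on it. Let $\cX$ be the closure of its generic fiber, with the reduced structure. Then $\cX$ is flat over $\Z$ and is preserved by $\Aut(G)$. The point $\rho\in\cX(k)$ has trivial stabilizer, so $\Aut(G)$ embeds in $\Aut(\cX)$. We conclude by Corollary~\ref{schemes} and Theorem~\ref{main}.
\end{proof}

The following example shows that groups of infinite rank cannot be avoided in this argument.

\begin{example}
\label{example}
Let $\Gamma\subset\Aut(\bA^3_\Q)$ be generated by $\SL_3(\Z)$, the integer translations, and the map $(x,y,z)\mapsto(x,y+xz,z)$. The pairs $(P,Q)\in\Z[x]^2$ for which $(x,y+P,z+Q)$ belongs to $\Gamma$ form a group containing $\Z^2$. By conjugation, this group is stable under $(P,Q)\mapsto(P+xQ,Q)$ and $(P,Q)\mapsto(-Q,P)$, so it is all of $\Z[x]^2$. Thus $\Gamma$ contains $\tau:=(x+1,y,z)$ and $\theta_P:=(x,y+P(x),z)$ for every $P\in\Z[x]$.

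Let $\Gamma_0\subseteq\Gamma$ have finite index, choose $N\ge1$ with $\theta_N\in\Gamma_0$, and let $\rho:\Gamma_0\lra\GL_n(k)$ be any representation in characteristic $0$. The group generated by $\tau$ and the $\theta_P$ with $\deg P\le n$ is nilpotent. It has a subgroup of finite index, contained in $\Gamma_0$, whose image under $\rho$ has connected Zariski closure. A connected nilpotent subgroup of $\GL_n$ has class at most $n$. So, for a suitable $M\ge1$, the element obtained from $\theta_{Mx^n}$ by taking $n$ successive commutators with $\tau^M$ lies in $\ker\rho$. This element is $\theta_{\pm n!M^{n+1}}$, and hence $\rho(\theta_N)$ has finite order.

Compact $p$-adic analytic groups are linear in characteristic $0$. Therefore $\theta_N$ is killed by every homomorphism from $\Gamma_0$ to a torsion-free compact $p$-adic analytic group, for every $p$. In addition, $\Gamma_0$ contains a subgroup of finite index of $\SL_3(\Z)$. So it is not locally indicable, and it does not embed in a hyperbolic group.
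\end{example}

\section{Denominators for affine space}
\label{affine section}

For affine space, the indices arising from Proposition~\ref{residue class} are controlled by the orders of the groups $\GL_d(\F_q)$. We compare these orders for varying $q$, following the computation of Minkowski and Schur (see \cite{Serre}).

\begin{proof}[Proof of Theorem~\ref{affine}.]
Let $G$ be a group with $\GL_d(K)\subseteq G\subseteq\Aut(\bA^d_K)$. Let $A$ be a matrix over $\C[G]$, and let $\Gamma\subseteq G$ be a finitely generated subgroup such that $A$ has entries in $\C[\Gamma]$. We let $K_0$ be the algebraic closure of $\Q$ in $K$, which is a number field. We choose a finitely generated $\cO_{K_0}$-algebra $R$ with fraction field $K$ such that $\Gamma\subseteq\Aut_R(\bA^d_R)$. After inverting a nonzero element, we may assume that $R$ is smooth over $\Z$.

The generic fiber of $\Spec R\lra\Spec\cO_{K_0}$ is geometrically irreducible. By the Lang--Weil estimates \cite{LW}, for all but finitely many primes $\fp$ of $K_0$ there is a maximal ideal $\fn$ of $R$ with $R/\fn=\cO_{K_0}/\fp$. We fix such a prime, of odd norm $q$, and put $N:=d\cdot\dim_{\F_q}\fn/\fn^2$.

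The group $\Gamma$ permutes the $q^d$ points of $\bA^d(R/\fn)$. Let $\Omega$ be an orbit and let $x\in\Omega$. The stabilizer of $x$ acts on $\cO_x/\fm_x^2$ by $R$-algebra automorphisms. Since $\cO_x=R+\fm_x$, such an automorphism is determined by its action on $\fm_x/\fm_x^2$. This action is $\F_q$-linear and is trivial on the subspace $\fn/\fn^2$, which has codimension $d$. So the stabilizer acts through a group whose order divides $q^N\cdot\#\GL_d(\F_q)$. The kernel of this action is $p$-valued by Proposition~\ref{residue class}, where $p$ is the characteristic of $\F_q$. By Theorem~\ref{main} and property (a), the number $\#\Omega\cdot q^N\cdot\#\GL_d(\F_q)\cdot\rk_G(A)$ is an integer. Summing over all orbits gives
\begin{equation}
\label{denominator}
q^{d+N}\cdot\#\GL_d(\F_q)\cdot\rk_G(A)\in\Z.
\end{equation}

Now fix a prime $\ell$. Let $f:=[K_0(\mu_\ell):K_0]$, let $a:=\lfloor d/f\rfloor$, and let $\ell^m$ be the number of roots of unity of $\ell$-power order in $K_0(\mu_\ell)$. If $\ell=2$, then $f=1$, and $m\ge2$ because $\sqrt{-1}\in K_0$. The extension $K_0(\mu_{\ell^{m+1}})/K_0$ is cyclic of degree $f\ell$. By the Chebotarev density theorem, we can choose the prime $\fp$ above so that $\ell\nmid q$ and its Frobenius generates the Galois group of this extension. Then $q$ has order $f$ modulo $\ell$, and $\ord_\ell(q^f-1)=m$. So $\ell$ divides $q^i-1$ only when $f$ divides $i$, and $\ord_\ell(q^{fk}-1)=m+\ord_\ell(k)$ for $k\ge1$; for $\ell=2$ this uses $m\ge2$. It follows that
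$$\ord_\ell\#\GL_d(\F_q)=n_\ell,\qquad\text{where }n_\ell:=ma+\ord_\ell(a!).$$
We have $n_\ell=0$ for large $\ell$, since $f\ge(\ell-1)/[K_0:\Q]$. So $L:=\prod_\ell\ell^{n_\ell}$ is an integer depending only on $K_0$ and $d$. Applying \eqref{denominator} for each $\ell$, we obtain $\rk_G(A)\in\frac1L\Z$.

It remains to show that $L=\lcm(G)$. If $F\subseteq G$ is a finite subgroup, then the element $\sum_{g\in F}g$ has von Neumann rank $1/\#F$, and so $\#F$ divides $L$. Conversely, for each $\ell$ the wreath product $\mu_{\ell^m}\wr S_a$ acts faithfully on $K_0(\mu_\ell)^a$, which has dimension $fa\le d$ over $K_0$. Hence it embeds in $\GL_d(K)\subseteq G$, and its order is divisible by $\ell^{n_\ell}$.
\end{proof}

\section{Further questions}
\label{questions}

Theorem~\ref{varieties} gives a common denominator, but we have not shown that $\lcm(\Gamma)$ is one. That would include the strong conjecture for all finitely generated linear groups in characteristic $0$. In the proof of Theorem~\ref{affine}, the hypothesis $\sqrt{-1}\in K$ is used only for $\ell=2$, so the following question concerns only a power of $2$.

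\begin{question}
Does $\Aut(\bA^d_\Q)$ satisfy the strong Atiyah conjecture for every $d$?
\end{question}

The inequality $\rk_\Gamma(A)\le r$ in Section~\ref{p-valued section} rests on an archimedean bound for minors. No such bound is available for matrices over the completed group algebra.

\begin{question}
With $G$ and $H_j$ as in Section~\ref{p-valued section}, let $A$ be an arbitrary matrix over $\fo[[G]]$. Do the normalized ranks $r_j/q_j$ still converge to $\rank_{\fo[[G]]}A$?
\end{question}

Finally, Proposition~\ref{residue class} requires a point modulo $p$ at which every element of a subgroup of finite index is regular. Our argument provides no such point for birational maps.

\begin{question}
Let $X$ be an irreducible variety in characteristic $0$. Does every finitely generated group of birational transformations of $X$ satisfy the weak Atiyah conjecture?
\end{question}

\end{document}
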